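# Optimal bounds in parametric LTL games: a short proof of the doubly-exponential upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmermann (2011) stated that optimal parameter values in unipolar parametric LTL games, and strategies realizing them, can be computed in doubly-exponential time. The proof contained an error. The journal version gives a triply-exponential algorithm, and later papers list the original statement as open. We give a short proof of the full statement. It rests on a cut-and-paste lemma, which shows that the number of deadlines worth remembering does not depend on the time bound. The only results used without proof are Büchi determinization and the solution of parity games.

## 1. Introduction

### The problem

Formulas of parametric LTL (PLTL) [1] are given by

$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\mid\varphi\,\mathbf R\,\varphi\mid\mathbf F_{\le x}\varphi\mid\mathbf G_{\le y}\varphi .$$

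They are evaluated on infinite words, under a valuation $\alpha$ of the variables in $\mathbb N=\{0,1,\dots\}$. Letters are sets of propositions occurring in the formula. The LTL operators have their usual meaning. The formula $\mathbf F_{\le x}\psi$ holds at position $i$ if $\psi$ holds somewhere in $[i,i+\alpha(x)]$. The formula $\mathbf G_{\le y}\psi$ holds at $i$ if $\psi$ holds everywhere in $[i,i+\alpha(y)]$.

A formula is in $\mathrm{PLTL}_{\mathbf F}$ if it contains no $\mathbf G_{\le y}$, and in $\mathrm{PLTL}_{\mathbf G}$ if it contains no $\mathbf F_{\le x}$. Negation, pushed to the literals, exchanges the two fragments. The *size* of a formula is its number of distinct subformulas, with literals treated as atomic.

A *game* consists of a formula $\varphi$ and an arena. The arena is a finite directed graph without dead ends, with an initial vertex. Its vertex set $V$ is divided between Players 0 and 1, and each vertex is labelled by a letter. The owner of the current vertex chooses the next one. Let $\mathrm{Win}$ be the set of valuations under which Player 0 can force the sequence of labels to satisfy $\varphi$. Vectors are always ordered componentwise. The set $\mathrm{Win}$ is upward closed for $\mathrm{PLTL}_{\mathbf F}$ and downward closed for $\mathrm{PLTL}_{\mathbf G}$.

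**Theorem 1.** *Consider a game whose formula $\varphi$ has size $n$ and at least one variable. The following values can be computed in time $(2|V|)^{2^{O(n^4)}}$, together with valuations and finite-state winning strategies realizing them:*

1. $\min_{\alpha\in\mathrm{Win}}\min_x\alpha(x)$, *for* $\varphi\in\mathrm{PLTL}_{\mathbf F}$;
2. $\min_{\alpha\in\mathrm{Win}}\max_x\alpha(x)$, *for* $\varphi\in\mathrm{PLTL}_{\mathbf F}$;
3. $\max_{\alpha\in\mathrm{Win}}\max_y\alpha(y)$, *for* $\varphi\in\mathrm{PLTL}_{\mathbf G}$;
4. $\max_{\alpha\in\mathrm{Win}}\min_y\alpha(y)$, *for* $\varphi\in\mathrm{PLTL}_{\mathbf G}$.

*If $\mathrm{Win}$ is empty or the value is unbounded, the algorithm reports this.*

### Previous results

Solving LTL games is 2EXPTIME-complete [8]. So is deciding whether some valuation is winning. Kupferman, Piterman and Vardi [5] proved this for Prompt-LTL, the one-variable case of $\mathrm{PLTL}_{\mathbf F}$, and Zimmermann [13, 14] extended it to PLTL.

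The doubly-exponential bound for the four optimization problems is the main theorem (Theorem 10) of [13]. The paper's publication page [15] records that its proof contains an error. For instance, Lemma 16(1) of [13] imposes a deadline on a bounded eventuality even where that eventuality is not needed. It fails for $\mathbf F_{\le x}p$ on the word $\{p\}\emptyset^{\alpha(x)+1}\{p\}^\omega$.

To my knowledge, the best established results are:

- an exact algorithm running in triply-exponential time, by Zimmermann [14];
- a factor-two approximation for Prompt-LTL realizability in doubly-exponential time, by Tentrup, Weinert and Zimmermann [10].

Exact optimization in doubly-exponential time is stated as open in [4, 10].

### What is new

We prove Theorem 1, and hence Theorem 10 of [13] in full. Here "doubly exponential" has its standard meaning, $2^{2^{\mathrm{poly}}}$; I have not optimized the exponent $n^4$. For a fixed formula, the running time is polynomial in the arena. The new ingredient is the following.

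**Theorem 2.** *Let $\varphi\in\mathrm{PLTL}_{\mathbf F}$ have size $n$, and give all its variables the same value $k$. In time $(k+2)^{2^{O(n^4)}}$ one can construct a deterministic parity automaton for $\varphi$ with $(k+2)^{2^{O(n^4)}}$ states and $2^{O(n^4)}$ priorities.*

Determinizing a Büchi automaton that counts up to $k$ costs an exponential in $k$. Since the optimal $k$ can be doubly exponential [14], this causes the third exponential. We instead cut the input into blocks of length $k+1$ and show that only $2^{O(n^3)}$ counter values matter at each block boundary. A deterministic transducer finds these values and replaces them by their ranks. The Büchi automaton that reads its output does not depend on $k$.

Unlike the argument in [13], this needs no unambiguous or non-confluent automata and no modified determinization procedure.

### Tools and credit

We use two standard facts.

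**(D)** A nondeterministic Büchi automaton with $N$ states can be converted into a deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities. The time is polynomial in this state bound and in the alphabet size [7]. A generalized Büchi automaton with $g$ acceptance sets is first converted into a Büchi automaton with $(g+1)N$ states.

**(P)** Parity games are determined with positional strategies [3, 6]. For $N\ge2$ positions and $g$ priorities, the winner and a positional winning strategy can be computed in time $N^{O(g)}$ [12].

Several familiar ideas also appear. Section 3 is the usual LTL tableau [11] with counters. Storing a downward-closed set by its maximal elements is the antichain technique [2]. Automata whose letters are relations go back to [9]. Section 6 uses the alternating-colour technique of [5] and the reductions of [13]. Everything needed from these sources is proved below.

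## 2. A counting lemma

Let $I$ be a finite nonempty set and $[b,h]$ an interval of integers. Present a vector $x\in[b,h]^I$ as the sequence of sets

$$x^{-1}(h),\ x^{-1}(h-1),\ \dots,\ x^{-1}(b).$$

A *scanner* is a nondeterministic finite automaton that reads this sequence. It may use a different transition relation at each step.

**Lemma 3.** *The set $A\subseteq[b,h]^I$ accepted by an $N$-state scanner has at most $(2^mN)^{m-1}$ maximal elements, where $m=|I|$.*

*Proof.* We use induction on $m$. The cases $m=1$ and $A=\emptyset$ are clear. Otherwise, choose $x^*\in A$ whose smallest coordinate $p$ is as large as possible.

Let $x\ne x^*$ be maximal in $A$, and put $J=\{i: x(i)>p\}$. Then $J\neq I$ by the choice of $p$. Also $J\ne\emptyset$, since otherwise $x\le x^*$. Take an accepting run on $x$, and let $q$ be its state after reading $x^{-1}(p+1)$.

Let $A_1\subseteq[p+1,h]^J$ consist of the vectors that can lead from an initial state to $q$. Let $A_2\subseteq[b,p]^{I\setminus J}$ consist of those that can lead from $q$ to acceptance in the remaining steps. Both sets are accepted by $N$-state scanners, and $x\in A_1\times A_2\subseteq A$. So the two parts of $x$ are maximal in $A_1$ and $A_2$.

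By induction, each pair $(J,q)$ accounts for at most $(2^mN)^{m-2}$ vectors $x$. The number of maximal elements is therefore at most

$$1+(2^m-2)\,N\,(2^mN)^{m-2}\le(2^mN)^{m-1}.\qquad\square$$

## 3. Evaluating a formula backwards

In Sections 3–5, fix $\varphi$, $n$ and $k$ as in Theorem 2. Let $\Phi$ be the set of subformulas of $\varphi$, and let $S=[0,k+1]^\Phi$.

The *distance vector* $d(w)\in S$ of an infinite word $w$ gives, for each $\psi\in\Phi$, the first position in $[0,k]$ at which $\psi$ holds. The entry is $k+1$ if there is no such position.

For a letter $a$ and $s\in S$, define $r=\delta_a(s)$ by induction on subformulas. Set $r(\psi)=0$ if the condition in the table holds, and $r(\psi)=\min(s(\psi)+1,\,k+1)$ otherwise.

| $\psi$ | condition for $r(\psi)=0$ |
|---|---|
| literal | $a$ satisfies $\psi$ |
| $\chi\wedge\chi'$ | $r(\chi)=0$ and $r(\chi')=0$ |
| $\chi\vee\chi'$ | $r(\chi)=0$ or $r(\chi')=0$ |
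| $\mathbf X\chi$ | $s(\chi)=0$ |
| $\chi\,\mathbf U\,\chi'$ | $r(\chi')=0$ or ($r(\chi)=0$ and $s(\psi)=0$) |
| $\chi\,\mathbf R\,\chi'$ | $r(\chi')=0$ and ($r(\chi)=0$ or $s(\psi)=0$) |
| $\mathbf F_{\le x}\chi$ | $r(\chi)\le k$ |

The semantics gives $d(aw)=\delta_a(d(w))$. Each condition is a positive combination of upper bounds on entries, so $\delta_a$ is monotone. For $u=a_1\cdots a_\ell$, put $\delta_u=\delta_{a_1}\circ\dots\circ\delta_{a_\ell}$. For the empty word, $\delta_\varepsilon$ is the identity.

Write $w=u_0u_1\cdots$, where each *block* $u_j$ has length $k+1$. A *certificate* for $w$ is a sequence $s_0,s_1,\dots$ in $S$ such that:

- **(C1)** $s_0(\varphi)=0$;
- **(C2)** $\delta_{u_j}(s_{j+1})\le s_j$ for all $j$;
- **(C3)** for each $\psi=\chi\,\mathbf U\,\chi'$ in $\Phi$, infinitely many $j$ satisfy $s_j(\psi)\ne0$ or $s_j(\chi')\le k$.

**Lemma 4.** *If $w\models\varphi$, then the vectors $d_j=d(u_ju_{j+1}\cdots)$ form a certificate. Conversely, if $w$ has a certificate, then $w\models\varphi$.*

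*Proof.* For the first claim, (C1) and (C2) are immediate. If $\chi\,\mathbf U\,\chi'$ holds at the start of almost every block, then $\chi'$ holds somewhere in infinitely many blocks. This gives (C3).

For the converse, take a certificate. For a position $i$ in block $j$, put $r_i=\delta_v(s_{j+1})$, where $v$ is the suffix of $u_j$ starting at $i$. Then $r_i=\delta_{w_i}(s)$ for some $s\ge r_{i+1}$. Indeed, $s=r_{i+1}$ inside a block, while at its last position $s=s_{j+1}$ and (C2) applies. In particular, $0<r_i(\chi)\le k$ implies $r_{i+1}(\chi)<r_i(\chi)$. Hence

$$r_i(\chi)\le k\quad\Longrightarrow\quad r_{i'}(\chi)=0\ \text{ for some } i'\in[i,i+k].\tag{1}$$

We show by induction on $\psi$ that $r_i(\psi)=0$ implies that $\psi$ holds at $i$. For literals, $\wedge$, $\vee$ and $\mathbf X$, apply the table once. For $\mathbf R$, apply it repeatedly. For $\mathbf F_{\le x}$, use (1).

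Let $\psi=\chi\,\mathbf U\,\chi'$. From $i$ on, the table keeps the entries of $\psi$ and $\chi$ at zero until the entry of $\chi'$ is zero. It remains to show that this eventually happens. Suppose not. Then for all large $j$, the table at the last position of block $j-1$ gives $s_j(\psi)=0$, while (C2) and (1) give $s_j(\chi')=k+1$. This contradicts (C3).

Finally, $r_0(\varphi)\le s_0(\varphi)=0$, so $w\models\varphi$. $\square$

## 4. Few deadlines matter

For a finite word $u$, a formula $\psi\in\Phi$ and a deadline $t\in[0,k+1]$, define

$$D(u,\psi,t)=\{s\in S:\ \delta_u(s)(\psi)\le t\}.$$

This set describes what must happen after $u$ for $\psi$ to meet the deadline $t$. It is downward closed, since $\delta_u$ is monotone. Put $W=2^{5n^2}$.

**Lemma 5.**

(a) *If $|u|\le k+1$, then $D(u,\psi,t)$ has fewer than $W$ maximal elements.*

(b) *If $|u|=k+1$ and $\mu$ is maximal in $D(u,\psi,t)$, then $\mu(\chi)\in\{0,k+1\}$ unless $\chi$ is a proper subformula of $\psi$.*

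*Proof.* For $t=k+1$ the set is $S$, and both claims are clear. Let $t\le k$ and $\ell=|u|\le k+1$. Given $s\in S$ and $0\le i\le\ell$, let $s^{(i)}=\delta_v(s)$, where $v$ is the suffix of $u$ of length $i$. Put

$$Z_i=\{\chi:s^{(i)}(\chi)=0\},\qquad H_i=Z_1\cup\dots\cup Z_i,\qquad L_p=\{\chi:s(\chi)\le p\}.$$

Each step either resets an entry to zero or increments it, with cap $k+1$. Therefore

$$s^{(i)}(\chi)\le t\iff \chi\in L_{t-i}\ \text{ or }\ \chi\in Z_j\text{ for some }j\in[\max(1,i-t),\,i].\tag{2}$$

Since $i\le k+1$, the case $t=k$ reads

$$s^{(i)}(\chi)\le k\iff\chi\in L_{k-i}\cup H_i.\tag{3}$$

By (3) and the table, $Z_i$ can be computed, subformula by subformula, from $Z_{i-1}$, $H_{i-1}$, $L_{k-i}$ and the relevant letter of $u$.

(a) We describe a scanner for $D(u,\psi,t)$. The fixed data $u,\psi,t$ are built into its step-dependent transitions.

- It stores the set of coordinates not yet read. This set runs through $L_{k+1},L_k,\dots,L_0,L_{-1}=\emptyset$.
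- It guesses $Z_0=L_0$ at the start and checks the guess on reaching $L_0$.
- On reaching $L_{k-i}$, for $1\le i\le\ell$, it replaces $(Z_{i-1},H_{i-1})$ by $(Z_i,H_i)$.
- One bit records whether the right side of (2), for $i=\ell$ and $\chi=\psi$, has been witnessed. The scanner accepts if this bit is set at the end.

Four subsets of $\Phi$ and one bit give $2^{4n+1}$ states. By Lemma 3, there are at most $(2^{5n+1})^{n-1}<W$ maximal elements.

(b) Now $L_{t-\ell}=\emptyset$. By (2), membership of $s$ in $D(u,\psi,t)$ depends only on which $Z_i$ contain $\psi$. In the computation of $Z_i$, the test $\chi\in L_{k-i}$ is used only for formulas $\mathbf F_{\le x}\chi$. So membership depends only on $Z_0$ and on the entries of $s$ at proper subformulas of $\psi$. Any other nonzero entry can be raised to $k+1$ without leaving the set. $\square$

For a word $w=u_0u_1\cdots$, define the *relevant deadlines* at each block boundary by

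$$C_0(\chi)=\{0,k,k+1\},$$

$$C_{j+1}(\chi)=\{0,k,k+1\}\cup\{\mu(\chi):\ \psi\in\Phi,\ t\in C_j(\psi),\ \mu\text{ maximal in }D(u_j,\psi,t)\}.$$

Let $S_j=\prod_{\chi\in\Phi}C_j(\chi)\subseteq S$.

**Lemma 6.**

(a) *$|C_j(\chi)|\le W^n$ for all $j$ and $\chi$.*

(b) *$w\models\varphi$ if and only if $w$ has a certificate with $s_j\in S_j$ for all $j$.*

*Proof.* (a) List $\Phi$ as $\psi_1,\dots,\psi_n$, with each formula before its proper subformulas. We show $|C_j(\psi_i)|\le3W^{i-1}$ by induction on $j$. This holds for $j=0$. By Lemma 5(b), only formulas $\psi_h$ with $h<i$ contribute values outside $\{0,k,k+1\}$ to $C_{j+1}(\psi_i)$. So Lemma 5(a) gives

$$|C_{j+1}(\psi_i)|\le 3+(W-1)\sum_{h<i}3W^{h-1}=3W^{i-1}.$$

(b) The "if" direction is Lemma 4. Suppose $w\models\varphi$, and take the certificate $(d_j)$ of Lemma 4. Round it up: let $s_j$ be the least vector of $S_j$ with $s_j\ge d_j$. Every $C_j(\chi)$ contains $0$ and $k$, so rounding changes neither which entries are zero nor which are at most $k$. Thus (C1) and (C3) still hold.

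For (C2), fix $\psi$ and put $t=s_j(\psi)\in C_j(\psi)$. We have $\delta_{u_j}(d_{j+1})(\psi)=d_j(\psi)\le t$. So $d_{j+1}\le\mu$ for some maximal element $\mu$ of $D(u_j,\psi,t)$. By definition $\mu\in S_{j+1}$, and therefore $s_{j+1}\le\mu$. Downward closure gives $s_{j+1}\in D(u_j,\psi,t)$, that is, $\delta_{u_j}(s_{j+1})(\psi)\le s_j(\psi)$. $\square$

## 5. Proof of Theorem 2

**A Büchi automaton independent of $k$.** Name each element of $C_j(\chi)$ by its rank $0,1,2,\dots$ in that set, except that $k+1$ is named $\infty$. By Lemma 6(a), this gives injections

$$\nu_j:S_j\to Q:=\{0,\dots,W^n-1,\infty\}^\Phi,\qquad |Q|=2^{O(n^4)}.$$

Summarize block $j$ by the relation

$$E_j=\{(\nu_j(r),\nu_{j+1}(s)):\ r\in S_j,\ s\in S_{j+1},\ \delta_{u_j}(s)\le r\}.$$

Let $\mathcal B$ be the following generalized Büchi automaton with state set $Q$. Its letters are the binary relations on $Q$. On reading $E$, it may move from $q$ to $q'$ whenever $(q,q')\in E$. Its initial states are those with $q(\varphi)=0$. For each $\psi=\chi\,\mathbf U\,\chi'$ in $\Phi$, it has the acceptance set $\{q: q(\psi)\ne0\text{ or }q(\chi')\ne\infty\}$.

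The accepting runs on $E_0E_1\cdots$ are exactly the sequences $(\nu_j(s_j))_j$, where $(s_j)$ is a certificate with $s_j\in S_j$. By Lemma 6(b), $\mathcal B$ accepts $E_0E_1\cdots$ if and only if $w\models\varphi$. Inserting $k$ identity relations before each $E_j$ does not affect acceptance.

By (D), $\mathcal B$ has an equivalent deterministic parity automaton $\mathcal P$ with $2^{2^{O(n^4)}}$ states and $2^{O(n^4)}$ priorities. Its alphabet also has size $2^{2^{O(n^4)}}$.

**A deterministic transducer producing the $E_j$.** After reading $u_0\cdots u_{j-1}v$ with $|v|\le k$, the transducer stores $|v|$ and the table

$$\{(\psi,\,t,\,D(v,\psi,t)):\ \psi\in\Phi,\ t\in C_j(\psi)\}.$$

On a letter $a$, it updates the table using $D(va,\psi,t)=\delta_a^{-1}(D(v,\psi,t))$. If the block is not yet complete, it outputs the identity relation.

If $va=u_j$, the table determines $S_j$ and $S_{j+1}$. It also determines $E_j$, because $\delta_{u_j}(s)\le r$ means that $s\in D(u_j,\psi,r(\psi))$ for all $\psi$. The transducer outputs $E_j$ and starts the table for block $j+1$ with $v=\varepsilon$.

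By Lemma 6(a), a table has at most $nW^n$ rows. By Lemma 5(a), the set in each row is determined by fewer than $W$ vectors of $S$. So the transducer has $(k+2)^{2^{O(n^3)}}$ reachable states. Each transition can be computed in time polynomial in $|S|=(k+2)^n$ and $|Q|$, by listing the sets explicitly. There are at most $2^n$ input letters.

Running $\mathcal P$ on the output of the transducer gives the automaton of Theorem 2, within the stated bounds. $\square$

## 6. Proof of Theorem 1

Theorem 2 gives all variables the same value. We handle unconstrained variables with the technique of [5].

**Lemma 7.** *Consider a $\mathrm{PLTL}_{\mathbf F}$ game with a formula of size $n$, a set $Y$ of its variables, and $k\in\mathbb N$. In time $(|V|(k+2))^{2^{O(n^4)}}$ one can decide whether some $\alpha\in\mathrm{Win}$ equals $k$ on $Y$. If so, one obtains such an $\alpha$, with values bounded by the same expression, and a finite-state strategy winning for it.*

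*Proof.* Take a fresh proposition $c$, called a *tick*. Working from the inside out, replace each $\mathbf F_{\le z}\chi$ with $z\notin Y$ by

$$\neg c\ \mathbf U\ \bigl(\chi\vee\mathbf X(\neg c\ \mathbf U\ \chi)\bigr).$$

At position $i$, this says that $\chi$ holds at some $i'\ge i$ such that $[i,i')$ contains at most one tick. Add the conjunct $\mathbf{GF}c$, which requires infinitely many ticks. The resulting formula $\varphi'$ has size $O(n)$. Let $\mathcal D$ be its automaton from Theorem 2, for the value $k$.

Consider the following parity game. Each round starts at a pair $(v,q)$ of a vertex and a state of $\mathcal D$, beginning with the initial ones. Player 0 chooses whether to add $c$ to the label of $v$. Then $\mathcal D$ reads the resulting letter, and the owner of $v$ chooses a successor. Priorities are those of $\mathcal D$. By (P), this game can be solved in the stated time. We show that Player 0 wins it exactly when the required $\alpha$ exists.

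Suppose $\alpha\in\mathrm{Win}$ equals $k$ on $Y$. Player 0 follows a strategy winning for $\alpha$ and ticks once every $1+\max_z\alpha(z)$ rounds. Any interval $[i,i')$ of length at most $\alpha(z)$ then contains at most one tick. By induction, each subformula of $\varphi$ implies its translation. So she wins the parity game.

Conversely, suppose she wins it, and fix a positional winning strategy. Let $B$ be the number of pairs $(v,q)$. In a play consistent with the strategy, any $B$ consecutive rounds contain a tick. Otherwise a pair would repeat without a tick in between, and Player 1 could repeat this cycle forever, violating $\mathbf{GF}c$.

An interval with at most one tick therefore has length less than $2B$. Let $\alpha$ equal $k$ on $Y$ and $2B$ elsewhere. By induction, on these plays each translated subformula implies the original one under $\alpha$. So Player 0 wins the original game for $\alpha$, keeping the state of $\mathcal D$ in memory and simulating the ticks privately. $\square$

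**Values 1 and 2.** Apply Lemma 7 with $Y=\emptyset$ and $k=0$. Either $\mathrm{Win}$ is empty, or we obtain a winning valuation whose values are at most some $K\le(2|V|)^{2^{O(n^4)}}$. Both optima are then at most $K$.

Value 1 is the least $k$ for which Lemma 7 succeeds with some singleton $Y$. By upward closure, value 2 is the least $k$ for which it succeeds with $Y$ the set of all variables. Trying all $k\le K$ takes time $(2|V|)^{2^{O(n^4)}}$. Lemma 7 also supplies the valuations and strategies.

**Values 3 and 4.** For a nonempty set $Y$ of variables, let $\alpha_{Y,k}$ equal $k$ on $Y$ and $0$ elsewhere. By downward closure, value 3 is the largest $k$ such that $\alpha_{Y,k}\in\mathrm{Win}$ for some singleton $Y$. Value 4 is the largest such $k$ for $Y$ the set of all variables. It therefore suffices to treat a fixed $Y$.

Obtain $\varphi_Y$ from $\varphi$ by replacing $\mathbf G_{\le z}\chi$ with $\chi$ for every $z\notin Y$. Then $\varphi$ under $\alpha_{Y,k}$ is equivalent to $\varphi_Y$ with all variables equal to $k$. The formula $\neg\varphi_Y$ is in $\mathrm{PLTL}_{\mathbf F}$ and has size at most $n$. Apply Theorem 2 to it, add one to all priorities to complement the automaton, and take the product with the arena. This turns the game for $\alpha_{Y,k}$ into a parity game. In particular, that game is determined.

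Now use the algorithm for value 2, with the players exchanged, to find the least $k^*$ for which Player 1 can enforce $\neg\varphi_Y$. Put $k^*=\infty$ if there is none. By determinacy and monotonicity, $\alpha_{Y,k}\in\mathrm{Win}$ exactly when $k<k^*$.

- If $k^*=0$, then $\mathrm{Win}$ is empty.
- If $k^*=\infty$, then the value is unbounded.
- Otherwise, the optimum for $Y$ is $k^*-1\le(2|V|)^{2^{O(n^4)}}$. Solving the parity game for this bound gives a finite-state strategy realizing it.

The total time is again $(2|V|)^{2^{O(n^4)}}$. This proves Theorem 1. $\square$
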